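\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[left=3cm,top=2.5cm,bottom=2.5cm,right=3cm]{geometry}

\title[H\"ormander's criterion for delayed SDEs: a short proof]
{A short proof of the H\"ormander criterion for delayed stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\half{\frac{1}{2}}
\def\1{{\mathbf 1}}
\def\pa{\partial}
\def\ve{\varepsilon}
\def\R{{\mathbb R}}
\def\B{{\mathbb B}}
\def\D{{\mathbb D}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Cc{{\mathcal C}}
\def\Dc{{\mathcal D}}
\def\Fc{{\mathcal F}}
\def\Mc{{\mathcal M}}
\def\Nc{{\mathcal N}}
\def\Vc{{\mathcal V}}
\def\xb{{\mathbf x}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
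\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Chhaibi and Ekren proved that a stochastic differential equation with finitely many delays has a smooth density under a spanning condition made of Lie brackets, semi-brackets and a bracket with the drift. We give a short proof of their theorem under the same hypotheses.

Rough path integration and Norris' lemma are replaced by Taylor's formula and the law of large numbers. Each bracket is approximated in every $L^p$ by difference quotients of the previous ones, and these approximations are tested directly against the lowest eigenvector of the Malliavin matrix.
\end{abstract}

\maketitle

\hrule
\tableofcontents
\hrule

\section{Introduction}

We study the law of a diffusion whose coefficients depend on finitely many past values. The data are a horizon $T>0$, delays
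$$0=h_0<h_1<\dots<h_{N-1}<T,$$
a point $X_0\in\R^d$, and a Brownian motion $(W^1,\dots,W^m)$ with filtration $(\Fc_t)$. With $W^0_t=t$, the stochastic differential equation (SDE) reads
\begin{equation}\label{eq:sde}
X_t=X_0+\sum_{k=0}^m\int_0^t V_k(r,X)\circ dW^k_r\quad(t\ge0),\qquad X_t=X_0\quad(t\le 0).
\end{equation}
Here, for a function $F(t,x_0,\dots,x_{N-1})$ and a path $\xb$, we abbreviate
$$F(t,\xb)=F(t,\xb_{t-h_0},\dots,\xb_{t-h_{N-1}}),$$
and $\pa_iF$ will denote the Jacobian matrix of $F$ in the variable $x_i\in\R^d$. Brownian motion has zero covariation with its shifts, so only $x_0$ contributes to the Stratonovich correction. Thus, as in \cite[Section 2.2]{CE}, $X$ is the solution of the It\^o equation
\begin{equation}\label{eq:ito}
dX_t=\sum_{k=0}^m\widetilde V_k(t,X)\,dW^k_t,\qquad
\widetilde V_0=V_0+\half\sum_{k=1}^m\pa_0V_k\cdot V_k,\quad \widetilde V_k=V_k\ \ (k\ge1).
\end{equation}

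Chhaibi and Ekren \cite{CE} found a condition of H\"ormander type under which $X_T$ has a smooth density. The classical proof fails here because $F(t,X)$ need not be a semi-martingale, and they restore an It\^o formula for it by means of rough paths. We show that an expansion over one short time step is enough.

\medskip

{\bf Literature review: } Without delays, the result goes back to H\"ormander \cite{Hor} and its probabilistic proof to Malliavin \cite{Mal}. The hard step of that proof is to bound the inverse of the Malliavin matrix. It was carried out by Kusuoka and Stroock \cite{KS2}, and simplified by Norris \cite{Nor}, Komatsu and Takeuchi \cite{KT}, and Hairer \cite{Hai}. The usual tool is Norris' lemma: a small semi-martingale is very unlikely to have a large drift or a large diffusion coefficient.

For path-dependent equations, the elliptic case is in \cite{KS1}, and degenerate cases are in \cite{BM,Tak}. To our knowledge, \cite{CE} contains the only proof of Theorem \ref{thm:main} in full. It lifts Brownian motion and its delays to a rough path, proves H\"older roughness by a small ball estimate, and applies the rough path Norris lemma of Hairer and Pillai \cite{HP}. Ohashi, Russo and Shamarova \cite{ORS} treat much more general path-dependence with the same lemma. Their condition uses only Lie brackets of the diffusion fields.

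Several of our ingredients are borrowed. Working just before time $T$, where the tangent process is invertible, is an idea of \cite{CE}. Grouping shifted copies of $X$ into one system is the classical method of steps. Lemma \ref{lem:taylor} is the expansion behind the Milstein scheme for delay equations \cite{HMY}, which Kloeden and Shardlow \cite{KlS} showed to need no anticipative calculus. Sampled quadratic variations were used to estimate Malliavin matrices by Mattingly and Pardoux \cite{MP} and by Baudoin and Hairer \cite{BH}. As in \cite{HP}, we control the first order coefficients of an expansion, then the second order ones, and the drift last.

\medskip

{\bf Contributions of the paper: } The theorem is that of \cite{CE}, and our contribution is the proof. Beyond It\^o calculus, it uses Malliavin's criterion and the Malliavin differentiability of solutions, two standard facts which do not involve brackets. There are three simplifications.
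\begin{itemize}
\item Every stochastic integral is an adapted It\^o integral. No rough or anticipative integration is needed.
\item Norris' lemma is replaced by two difference quotients, estimated in $L^p$ at fixed times. No small ball estimate, exponential inequality, stopping time or H\"older norm is needed.
\item These estimates may be multiplied by any random vector with finite moments. We use the lowest eigenvector of the Malliavin matrix, which removes the usual covering of the unit sphere.
\end{itemize}
The last two also apply without delays, and the argument allows more brackets than \cite{CE} does. See Remarks \ref{rmk:more} and \ref{rmk:markov}.

\subsection{Setting and main statement}

The hypotheses are those of \cite{CE}. Fix $\alpha\in(\frac13,\half)$, and let $\Cc^\alpha_{X_0}$ be the set of $\alpha$-H\"older paths on $[0,T]$ which start at $X_0$, extended by $X_0$ to negative times. A star denotes transposition.

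\begin{assumption}[Analytic assumption]\label{ass:analytic}
The maps $V_k:\R_+\times(\R^d)^N\to\R^d$, $0\le k\le m$, are smooth, and all their derivatives of positive order are bounded. For $1\le k\le m$, the map $\pa_0V_k\cdot V_k$ is Lipschitz in $(x_0,\dots,x_{N-1})$, uniformly in time.
\end{assumption}

The coefficients of \eqref{eq:ito} are then Lipschitz. Hence there is a unique solution, and $\sup_{t\le T}|X_t|$ has moments of all orders.

\begin{definition}\label{def:brackets}
Put $[F,V]=\pa_0F\cdot V-\pa_0V\cdot F$. Let $\Vc_{-1}=\emptyset$, $\Vc_0=\{V_1,\dots,V_m\}$ and, for $j\ge0$,
$$\Vc_{j+1}=\Vc_j\cup\{[F,V_k]:F\in\Vc_j,\ 1\le k\le m\}.$$
The finite set $\overline\Vc_j$ consists of $\Vc_j$ and, for each $F\in\Vc_{j-1}$, of the semi-brackets
\begin{equation}\label{eq:semi}
\pa_iF(t,\xb)\cdot V_k(t-h_i,\xb),\qquad 1\le i\le N-1,\quad 1\le k\le m,
\end{equation}
and the drift bracket
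\begin{equation}\label{eq:driftbracket}
\pa_tF(t,\xb)+[F,V_0](t,\xb)+\sum_{i=1}^{N-1}\pa_iF(t,\xb)\cdot V_0(t-h_i,\xb).
\end{equation}
\end{definition}

These functionals will only be evaluated at times $t>h_{N-1}$.

\begin{assumption}[Geometric assumption]\label{ass:geometric}
For some $j_0\ge0$, one of the following holds, where $\eta$ ranges over the unit vectors of $\R^d$ and $\xb$ over $\Cc^\alpha_{X_0}$.
\begin{enumerate}
\item Strong condition: $\inf_{\eta,\xb}\max_{F\in\Vc_{j_0}}|\eta^*F(T,\xb)|>0$.
\item Weak condition: $\inf_{\eta,\xb}\max_{F\in\overline\Vc_{j_0}}|\eta^*F(T,\xb)|>0$.
\item Bounded case: $\sup_{t\le T}|X_t|$ is at most a deterministic constant, and for all $\eta$ and $\xb$ we have $\max_{F\in\overline\Vc_{j_0}}|\eta^*F(T,\xb)|>0$.
\end{enumerate}
\end{assumption}

\begin{thm}[Chhaibi--Ekren \cite{CE}]\label{thm:main}
Under Assumptions \ref{ass:analytic} and \ref{ass:geometric}, the law of $X_T$ has a $C^\infty$ density on $\R^d$.
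\end{thm}

The proof is completed in Subsection \ref{sub:proof}.

\begin{proof}[Idea of proof]
Near time $T$, the delayed copies $B^a$ of the Brownian motions have independent increments. Let $K$ be the inverse of the tangent process and $Z_t=K_tF(t,X)$. Over a step of length $\delta$, the increment of $Z$ is
$$\Delta Z=\sum_aZ^a\,\Delta B^a+\sum_{a,b}Z^{ab}\,\B^{ab}+Z^0\delta+O(\delta^{3/2}),$$
where the $\B^{ab}$ have size $\delta$. The coefficients $Z^a$ contain the Lie brackets and semi-brackets of $F$, and $Z^0$ contains its drift bracket. Averaging $\Delta Z\,\Delta B^a/\delta$ over many steps recovers $Z^a$. Doing so twice recovers $Z^{ab}$, and the expansion can then be solved for $Z^0$.

Now let $\lambda$ be the lowest eigenvalue of the Malliavin matrix, with unit eigenvector $\eta$. On the event $\{\lambda\le\ve\}$, the diffusion fields transported to time $T$ are almost orthogonal to $\eta$. The formulas above pass this on to all brackets, with an error $\ve^\theta$ in every $L^p$. As the brackets span $\R^d$, the indicator of $\{\lambda\le\ve\}$ is itself of size $\ve^\theta$ in every $L^p$. This is the required bound on $1/\lambda$.
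\end{proof}

\subsection{Examples}

In both examples $d=3$, $V_0=0$, and there is one positive delay $h<T$. We write $u=X^1_{t-h}$ for the delayed first coordinate. All Lie brackets vanish, since $\pa_0V_k=0$.

\subsubsection{One semi-bracket}
Take $m=2$, $V_1=(1,0,0)$ and $V_2=(0,\cos u,\sin u)$. The semi-bracket $\pa_1V_2\cdot V_1=(0,-\sin u,\cos u)$ completes an orthonormal basis, so the weak condition holds with $j_0=1$.

\subsubsection{An iterated semi-bracket}
Take $m=1$ and $V_1=(1,\cos u,\sin u)$. The only other non-zero element of the sets $\overline\Vc_j$ is $(0,-\sin u,\cos u)$, so Assumption \ref{ass:geometric} fails. A second semi-bracket gives $(0,-\cos u,-\sin u)$. These three bounded vectors have determinant $1$, and $X_T$ has a smooth density by Remark \ref{rmk:more}.

\subsection{Structure of the paper}

Section \ref{sec:prelim} identifies the brackets with derivatives and proves the one-step expansion. Section \ref{sec:malliavin} states what we need from Malliavin calculus. Section \ref{sec:argument} bounds the lowest eigenvalue and proves the theorem.

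\section{Preliminaries}\label{sec:prelim}

\subsection{Moment estimates}

Increments are written $Z_{s,t}=Z_t-Z_s$. For a random variable $R$ and a deterministic $\rho>0$, both depending on parameters,
$$R=O(\rho)\quad\text{means that}\quad \|R\|_{L^p}\le C_p\,\rho\quad\text{for every }p\in[1,\infty).$$
The constants $C_p$ may depend on the equation and on the function being expanded. They never depend on the time variables, or on the parameters $n$, $\delta$, $\ve$ below. We use three rules.
\begin{enumerate}
\item[(a)] $O(\rho)\,O(\rho')=O(\rho\rho')$, and an average of terms $O(\rho)$ is $O(\rho)$.
\item[(b)] If $H$ is continuous and adapted, and $H_r=O(\rho)$ for $r\in[s,t]$, then we have $\int_s^tH_r\,dW^k_r=O(\rho\sqrt{t-s})$ for $1\le k\le m$.
\item[(c)] The average of $n$ independent copies of a fixed centered variable with moments of all orders is $O(n^{-1/2})$.
\end{enumerate}
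Rule (a) follows from the inequalities of H\"older and Minkowski, and requires neither adaptedness nor independence. Rules (b) and (c) follow from the Burkholder--Davis--Gundy inequality, in continuous and in discrete time.

\subsection{Brackets as derivatives}\label{sub:lift}

Let $G$ be the set of sums of delays, repetitions allowed, which are smaller than $T$. It is finite and contains every $h_i$. Choose $\tau>0$ smaller than the distance between any two distinct points of $G\cup\{T\}$, and put
$$I=[T-\tau,T].$$
The intervals $I-g$, $g\in G$, are disjoint and contained in $(0,T]$. For $t\in I$, set
$$B^a_t=W^k_{t-g},\qquad a=(k,g)\in\Nc:=\{1,\dots,m\}\times G.$$
By disjointness, the increments of $(B^a)_{a\in\Nc}$ on $I$ are those of a standard Brownian motion in $\R^{\Nc}$. The letters $a,b$ always denote elements of $\Nc$.

Let $J$ and $K$ be the matrix processes on $I$ which start from the identity and solve
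\begin{align}
dJ_t&=\sum_{k=0}^m\pa_0\widetilde V_k(t,X)\,J_t\,dW^k_t,\label{eq:J}\\
dK_t&=-\sum_{k=0}^mK_t\,\pa_0\widetilde V_k(t,X)\,dW^k_t+\sum_{k=1}^mK_t\,\big(\pa_0V_k(t,X)\big)^2dt.\label{eq:K}
\end{align}
These linear equations have bounded adapted coefficients, so $J_t=O(1)$ and $K_t=O(1)$. It\^o's product rule gives $d(K_tJ_t)=0$, hence $K_t=J_t^{-1}$.

We gather time, the delayed values of $X$, and $K$ in one process
$$Y_t=\big(t,(X_{t-g})_{g\in G},K_t\big)\in E:=I\times(\R^d)^G\times M_d(\R).$$
A point of $E$ is written $y=(t,(z_g)_{g\in G},\kappa)$, and we set $z_g=X_0$ for $g\ge T$. A function $F(t,x_0,\dots,x_{N-1})$ and an element $g\in G$ define a function on $E$ by
$$F^g(y)=F(t-g,z_{g+h_0},\dots,z_{g+h_{N-1}}),\qquad\text{so that}\quad F^g(Y_t)=F(t-g,X).$$

Vector fields on $E$ are viewed as first order differential operators. For $0\le k\le m$ and $g\in G$, let $A_{k,g}$ be the vector field whose only non-zero components are
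$$A_{k,g}\,z_g=V_k^g\qquad\text{and, if }g=0,\qquad A_{k,0}\,\kappa=-\kappa\,(\pa_0V_k)^0 .$$
This defines $A_a$ for $a\in\Nc$. We also put
$$A_0=\pa_t+\sum_{g\in G}A_{0,g}.$$
Call a smooth function on $E$ \emph{tempered} if it and all its derivatives have polynomial growth. The operators $A_a$ and $A_0$ preserve this class.

\begin{lemma}\label{lem:brackets}
For every $F\in\overline\Vc_j$ there is a tempered function $\phi_F:E\to\R^d$ such that
$$\phi_F(Y_t)=K_tF(t,X),\qquad t\in I.$$
It is obtained from one of $\kappa V_1^0,\dots,\kappa V_m^0$ by at most $j$ applications of the operators $A_a$ and $A_0$.
\end{lemma}

\begin{proof}
For a smooth $F(t,x_0,\dots,x_{N-1})$, $0\le k\le m$ and $i\ge1$, the Leibniz rule gives
$$A_{k,0}(\kappa F^0)=\kappa\,[F,V_k]^0,\qquad A_{k,h_i}(\kappa F^0)=\kappa\,(\pa_iF)^0\,V_k^{h_i},$$
and $A_{k,g}(\kappa F^0)=0$ for all other $g$. With $k\ge1$ these are the Lie brackets and the semi-brackets \eqref{eq:semi}. Summing over $g$ with $k=0$ and adding $\pa_t$ shows that $A_0$ produces \eqref{eq:driftbracket}. We conclude by induction on $j$.
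\end{proof}

\subsection{Taylor expansion}

Say that the entries of $z_g$ and the indices $(k,g)\in\Nc$ have \emph{lag} $g$, and that $t$ and the entries of $\kappa$ have lag $0$. Let $c$ be a scalar coordinate on $E$, of lag $g$. The definition of the vector fields shows that the system is triangular:
\begin{itemize}
\item[(T)] $A_bc=0$ unless $b$ has lag $g$, and $A_aA_bc=0$ unless moreover $a$ has lag at least $g$. Both functions depend only on $t$ and on coordinates of lag at least $g$.
\end{itemize}
On $I$ we have
\begin{equation}\label{eq:coordinate}
d\,c(Y_t)=\sum_bA_bc(Y_t)\,dB^b_t+\Big(A_0c+\half\sum_bA_bA_bc\Big)(Y_t)\,dt .
\end{equation}
By (T), this is an ordinary It\^o equation in the filtration $(\Fc_{t-g})_{t\in I}$. For $c=t$ it is trivial. For the entries of $z_g$ and of $\kappa$ it restates \eqref{eq:ito} and \eqref{eq:K}, because
$$A_{k,g}A_{k,g}\,z_g=(\pa_0V_k\cdot V_k)^g,\qquad
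A_{k,0}A_{k,0}\,\kappa=\kappa\,\big(2(\pa_0V_k)^2-\pa_0(\pa_0V_k\cdot V_k)\big)^0 .$$

Let $s<t$ in $I$. When the lag of $a$ is at least that of $b$, the following integrand is adapted, and we define
$$\B^{ab}_{s,t}=\int_s^tB^a_{s,r}\,dB^b_r+\half\1_{\{a=b\}}(t-s).$$
For equal lags, It\^o's product rule gives
\begin{equation}\label{eq:sym}
\B^{ab}_{s,t}+\B^{ba}_{s,t}=B^a_{s,t}B^b_{s,t}.
\end{equation}
When the lag of $a$ is smaller than that of $b$, we take \eqref{eq:sym} as the definition of $\B^{ab}_{s,t}$. Thus \eqref{eq:sym} holds for all $a,b$, and $\B^{ab}_{s,t}=O(t-s)$.

\begin{lemma}\label{lem:taylor}
Let $\phi$ be tempered. For $s<t$ in $I$ and $\delta=t-s$,
\begin{align}
\phi(Y)_{s,t}&=O(\delta^{1/2}),\label{eq:order0}\\
\phi(Y)_{s,t}&=\sum_aA_a\phi(Y_s)B^a_{s,t}+O(\delta),\label{eq:order1}\\
\phi(Y)_{s,t}&=\sum_aA_a\phi(Y_s)B^a_{s,t}+\sum_{a,b}A_aA_b\phi(Y_s)\B^{ab}_{s,t}+A_0\phi(Y_s)\,\delta+O(\delta^{3/2}).\label{eq:order2}
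\end{align}
\end{lemma}

\begin{proof}
Since $Y_t=O(1)$, every tempered function of $Y_t$ is $O(1)$. Then \eqref{eq:coordinate} and rule (b) give $Y_{s,t}=O(\delta^{1/2})$. As $E$ is convex, Taylor's formula of order $\ell$ for $\phi(Y_t)$ at the point $Y_s$ therefore has a remainder $O(\delta^{(\ell+1)/2})$. The case $\ell=0$ is \eqref{eq:order0}.

By \eqref{eq:order0} and rule (b), freezing the stochastic integrands of \eqref{eq:coordinate} at time $s$ costs $O(\delta)$. The drift also contributes $O(\delta)$. This proves \eqref{eq:order1} for coordinates, and the case $\ell=1$ extends it to $\phi$.

Next, let $c$ be a coordinate of lag $g$. For $r\in[s,t]$, \eqref{eq:order1} gives
$$A_bc(Y_r)=A_bc(Y_s)+\sum_aA_aA_bc(Y_s)B^a_{s,r}+O(\delta).$$
By (T), each explicit term is $\Fc_{r-g}$-measurable, hence so is the remainder. Insert this in \eqref{eq:coordinate} and freeze the drift at time $s$. Both errors are $O(\delta^{3/2})$, and the term $\half A_bA_bc(Y_s)\delta$ is the one built into $\B^{bb}_{s,t}$. This proves \eqref{eq:order2} for coordinates.

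Finally, the case $\ell=2$, with \eqref{eq:order1} inserted in the quadratic term, gives
$$\phi(Y)_{s,t}=\sum_c\pa_c\phi(Y_s)\,c(Y)_{s,t}+\half\sum_{a,b}S_{ab}(Y_s)B^a_{s,t}B^b_{s,t}+O(\delta^{3/2}),$$
where $S_{ab}=\sum_{c,c'}(\pa_c\pa_{c'}\phi)(A_ac)(A_bc')$. Since $S_{ab}=S_{ba}$, the quadratic term equals $\sum_{a,b}S_{ab}(Y_s)\B^{ab}_{s,t}$ by \eqref{eq:sym}. Now expand each $c(Y)_{s,t}$ by \eqref{eq:order2}. The identity
$$A_aA_b\phi=\sum_c(\pa_c\phi)\,A_aA_bc+S_{ab}$$
yields \eqref{eq:order2} for $\phi$.
\end{proof}

\section{The Malliavin derivative}\label{sec:malliavin}

\subsection{Two standard facts}

We follow \cite{Nua}. The Malliavin derivative with respect to $W^k$ at time $r$ is denoted by $\Dc^k_r$. The space $\D^\infty$ consists of the random variables which lie in every $L^p$ together with their derivatives of all orders.

\begin{thm}[Malliavin's criterion, {\cite[Theorem 2.1.4]{Nua}}]\label{thm:criterion}
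Let $\Phi$ be an $\Fc_T$-measurable random vector with components in $\D^\infty$, and let
$$\Mc=\sum_{k=1}^m\int_0^T\Dc^k_r\Phi\,(\Dc^k_r\Phi)^*\,dr$$
be its Malliavin matrix. If $1/\det\Mc$ belongs to $L^p$ for every finite $p$, then $\Phi$ has a $C^\infty$ density.
\end{thm}

\begin{proposition}[Kusuoka--Stroock {\cite[Section 2]{KS1}}]\label{prop:KS}
Suppose that the $\widetilde V_k$ are smooth, with bounded first space derivatives and with higher space derivatives of polynomial growth, uniformly in $t\le T$. Then the components of $X_t$ belong to $\D^\infty$. For $1\le l\le m$, we have $\Dc^l_rX_t=0$ if $t<r$, and for $t\ge r$,
\begin{equation}\label{eq:DX}
\Dc^l_rX_t=V_l(r,X)+\sum_{k=0}^m\sum_{i=0}^{N-1}\int_r^t\pa_i\widetilde V_k(s,X)\,\Dc^l_rX_{s-h_i}\,dW^k_s .
\end{equation}
\end{proposition}

\begin{proof}[Pointers to the proof]
We recall why polynomial growth suffices. The Picard iterates $X^{(n)}$ of \eqref{eq:ito} lie in $\D^\infty$ and converge to $X$ in every $L^p$. In the $j$-th Malliavin derivative of $\widetilde V_k(s,X^{(n)})$, the top derivative $\Dc^{(j)}X^{(n)}$ occurs linearly with bounded coefficients. The other terms are bounded by a polynomial in the norms of the derivatives of order $0,\dots,j-1$. By induction on $j$ and the Burkholder--Davis--Gundy inequality, for each $p\ge2$ the functions $u_n(t)=\sup_{s\le t}\E\|\Dc^{(j)}X^{(n)}_s\|^p$ satisfy $u_{n+1}(t)\le C+C\int_0^tu_n(s)\,ds$, with $C$ independent of $n$. They are therefore bounded, and \cite[Lemma 1.5.3]{Nua} gives $X_t\in\D^\infty$. Differentiating \eqref{eq:ito} gives \eqref{eq:DX}.
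\end{proof}

Assumption \ref{ass:analytic} implies the hypothesis of this proposition. From now on, $\Mc$ is the Malliavin matrix of $X_T$.

\subsection{Factorization near \texorpdfstring{$T$}{T}}

For $r,s\in I$ and $i\ge1$ we have $s-h_i<r$, because $\tau<h_i$. So for $r\in I$, only the terms with $i=0$ remain in \eqref{eq:DX}, which becomes the linear equation \eqref{eq:J}. By uniqueness, $\Dc^l_rX_T=J_TK_rV_l(r,X)$. Consequently, almost surely and for all $\eta\in\R^d$ at once,
\begin{equation}\label{eq:lower}
\eta^*\Mc\eta\ \ge\ \sum_{k=1}^m\int_I\big|\eta^*J_TK_rV_k(r,X)\big|^2dr .
\end{equation}

\section{Malliavin's argument: brackets as difference quotients}\label{sec:argument}

Let $\lambda\ge0$ be the lowest eigenvalue of $\Mc$, and let $\eta$ be a measurable choice of unit eigenvector for $\lambda$. For instance, project the canonical basis on the eigenspace and normalize the first non-zero vector. For $\ve\in(0,1]$, consider the random row vector
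$$\xi_\ve=\1_{\{\lambda\le\ve\}}\,\eta^*J_T .$$
We have $\xi_\ve=O(1)$ and, by \eqref{eq:lower},
\begin{equation}\label{eq:start}
\int_I|\xi_\ve K_rV_k(r,X)|^2\,dr\le\ve,\qquad 1\le k\le m.
\end{equation}
The vector $\xi_\ve$ depends on the whole Brownian path. This is harmless, since it is never placed inside a stochastic integral.

\subsection{Propagation of smallness}

\begin{definition}
Let $\theta>0$. A tempered function $\phi:E\to\R^d$ is \emph{$\theta$-small} if
$$\xi_\ve\,\phi(Y_t)=O(\ve^\theta),\qquad\text{uniformly in }t\in I\text{ and }\ve\in(0,1].$$
\end{definition}

The same exponent $\theta$ thus serves for every $L^p$ norm.

\begin{lemma}\label{lem:small}
\leavevmode
\begin{enumerate}
\item[(i)] The functions $\kappa V_1^0,\dots,\kappa V_m^0$ are $\frac14$-small.
\item[(ii)] If $\phi$ is $\theta$-small, then $A_a\phi$ is $\frac\theta3$-small for every $a\in\Nc$.
\item[(iii)] If $\phi$ is $\theta$-small, then $A_0\phi$ is $\frac\theta9$-small.
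\end{enumerate}
\end{lemma}

\begin{proof}
Fix $t\in I$. All the intervals chosen below are deterministic.

(i) Let $\phi=\kappa V_k^0$, and choose an interval $[s,s+\delta]\subset I$ containing $t$. By \eqref{eq:order0}, then by the Cauchy--Schwarz inequality and \eqref{eq:start},
$$\xi_\ve\phi(Y_t)=\frac1\delta\int_s^{s+\delta}\xi_\ve\phi(Y_r)\,dr+O(\delta^{1/2})=O\big((\ve/\delta)^{1/2}+\delta^{1/2}\big).$$
Take $\delta=\tau\ve^{1/2}$.

(ii) Let $n\ge1$. Choose a subinterval of $I$ of length $\tau/n$ containing $t$, and cut it into $n$ steps $[t_j,t_{j+1}]$ of length $\delta=\tau/n^2$. The variables
$$\zeta^b_j=\delta^{-1/2}B^b_{t_j,t_{j+1}},\qquad b\in\Nc,\quad 0\le j<n,$$
are independent standard Gaussians. By \eqref{eq:order0} we have $A_b\phi(Y_{t_j})=A_b\phi(Y_t)+O(n^{-1/2})$, so \eqref{eq:order1} gives
$$\delta^{-1/2}\phi(Y)_{t_j,t_{j+1}}=\sum_bA_b\phi(Y_t)\,\zeta^b_j+O(n^{-1/2}).$$
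Multiply by $\zeta^a_j$ and average over $j$. Rule (c) gives $\frac1n\sum_j\zeta^a_j\zeta^b_j=\1_{\{a=b\}}+O(n^{-1/2})$. Hence, by rule (a),
\begin{equation}\label{eq:covariation}
A_a\phi(Y_t)=\frac1n\sum_{j=0}^{n-1}\zeta^a_j\,\frac{\phi(Y_{t_{j+1}})-\phi(Y_{t_j})}{\delta^{1/2}}+O(n^{-1/2}).
\end{equation}
Now multiply on the left by $\xi_\ve$. Since $\phi$ is $\theta$-small and $\delta^{-1/2}=n/\sqrt\tau$, rule (a) yields
$$\xi_\ve A_a\phi(Y_t)=O\big(n\ve^\theta+n^{-1/2}\big).$$
Take $n=\lceil\ve^{-2\theta/3}\rceil$.

(iii) By (ii), each $A_a\phi$ is $\frac\theta3$-small and each $A_aA_b\phi$ is $\frac\theta9$-small. Choose an interval $[s,s+\delta]\subset I$ containing $t$. By \eqref{eq:order2}, and by \eqref{eq:order0} applied to $A_0\phi$,
\begin{multline*}
A_0\phi(Y_t)=\frac1\delta\Big(\phi(Y)_{s,s+\delta}-\sum_aA_a\phi(Y_s)B^a_{s,s+\delta}\\
-\sum_{a,b}A_aA_b\phi(Y_s)\B^{ab}_{s,s+\delta}\Big)+O(\delta^{1/2}).
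\end{multline*}
Multiplying on the left by $\xi_\ve$, we obtain
$$\xi_\ve A_0\phi(Y_t)=O\big(\ve^\theta\delta^{-1}+\ve^{\theta/3}\delta^{-1/2}+\ve^{\theta/9}+\delta^{1/2}\big).$$
Take $\delta=\tau\ve^{\theta/3}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:proof}

Each case of Assumption \ref{ass:geometric} provides a constant $\gamma>0$ such that, almost surely,
\begin{equation}\label{eq:span}
\max_{F\in\overline\Vc_{j_0}}|v^*F(T,X)|\ge\gamma\qquad\text{for all unit vectors }v\in\R^d.
\end{equation}
Indeed, each $F(T,\xb)$ is a continuous function of $(\xb_{T-g})_{g\in G}$, and every point of $(\R^d)^G$ arises in this way from a piecewise affine path $\xb\in\Cc^\alpha_{X_0}$. In cases (1) and (2), \eqref{eq:span} follows at once, as $\Vc_{j_0}\subset\overline\Vc_{j_0}$. In case (3), the maximum is a continuous positive function of $(v,(X_{T-g})_{g\in G})$, and this pair stays in a fixed compact set.

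By Lemmas \ref{lem:brackets} and \ref{lem:small}, all the functions $\phi_F$, $F\in\overline\Vc_{j_0}$, are $\theta$-small with $\theta=9^{-j_0}/4$. Since $J_TK_T$ is the identity,
$$\xi_\ve\,\phi_F(Y_T)=\1_{\{\lambda\le\ve\}}\,\eta^*F(T,X).$$
Applying \eqref{eq:span} with $v=\eta$, we find
\begin{equation}\label{eq:end}
\gamma\,\1_{\{\lambda\le\ve\}}\le\sum_{F\in\overline\Vc_{j_0}}|\xi_\ve\,\phi_F(Y_T)|=O(\ve^\theta).
\end{equation}
Taking $p$-th moments gives $\P(\lambda\le\ve)\le C_p\,\ve^{p\theta}$ for all $p\ge1$ and $\ve\in(0,1]$. Hence $\lambda>0$ almost surely, and $1/\lambda$ has moments of all orders. So does $1/\det\Mc\le\lambda^{-d}$. By Proposition \ref{prop:KS} and Theorem \ref{thm:criterion}, $X_T$ has a $C^\infty$ density. \qed

\begin{rmk}[More brackets]\label{rmk:more}
In Definition \ref{def:brackets}, a semi-bracket or a drift bracket can only be the last operation. Lemma \ref{lem:small} has no such restriction. Let $\phi_1,\dots,\phi_q$ be obtained from $\kappa V_1^0,\dots,\kappa V_m^0$ by any finite sequences of the operators $A_a$ and $A_0$, and set
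$$\gamma=\min_{|v|=1}\ \max_{1\le i\le q}|v^*J_T\,\phi_i(Y_T)|.$$
Then \eqref{eq:end} holds, for some $\theta>0$, with this family and this random $\gamma$. By rule (a), $X_T$ has a smooth density under Assumption \ref{ass:analytic} as soon as $1/\gamma$ has moments of all orders.
\end{rmk}

\begin{rmk}[The Markovian case]\label{rmk:markov}
When $N=1$, the argument works with $I=[0,T]$, and one may evaluate at time $0$ instead of $T$. If the deterministic vectors $\phi_i(Y_0)$ span $\R^d$, Lemma \ref{lem:small} gives $\xi_\ve=O(\ve^\theta)$, whence $\1_{\{\lambda\le\ve\}}=|\xi_\ve K_T|=O(\ve^\theta)$. Under Assumption \ref{ass:analytic}, this proves the classical theorem, where the parabolic H\"ormander condition is required only at the starting point.
\end{rmk}

\end{document}
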